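\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the sharp minimax theorem\\ for testing large covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ independent Gaussian vectors of dimension $p$ and test that their correlation matrix is the identity, against alternatives in an ellipsoid of smoothness $\alpha$. Butucea and Zgheib found the minimax separation rate of this problem and the exact asymptotics of the error probabilities.

We give a short proof of their upper and lower bounds. The upper bounds follow from one inequality for the covariance matrix of the products of coordinates. The lower bounds follow from one estimate of the second moment of a likelihood ratio, obtained by filling in a random matrix one entry at a time.

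The argument works for every $\alpha>1/2$. In particular, the sharp lower bound no longer requires $\alpha>1$ or $p=o(n^{4\alpha-1})$.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} 62G10, 62H15, 62G20

\medskip
\noindent{\bf Key Words:} covariance matrix, high-dimensional data, minimax test, second moment method, sharp asymptotics, U-statistic

\section{Introduction}

Deciding whether many variables are correlated is a common first step in the analysis of signals, genomic data and financial returns. When the variables are ordered, one expects correlations to fade with distance, and a good test should exploit this. Butucea and Zgheib \cite{BZ} determined the best possible error probabilities in such a model. We prove their result in a few pages and under fewer assumptions.

The data $X_k=(X_{k,1},\dots,X_{k,p})^\top$, $1\le k\le n$, are independent with law $\mathcal N_p(0,\Sigma)$. Here $\Sigma=[\sigma_{ij}]$ is a correlation matrix, that is, a non-negative definite matrix with unit diagonal. The hypotheses are
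\[
H_0:\Sigma=I\qquad\text{and}\qquad H_1:\Sigma\in Q=Q(\alpha,L,\varphi),
\]
where $Q$ is the set of correlation matrices such that
\[
\frac1p\sum_{i<j}|i-j|^{2\alpha}\sigma_{ij}^2\le L
\qquad\text{and}\qquad
\frac1p\sum_{i<j}\sigma_{ij}^2\ge\varphi^2 .
\]

Tests of $H_0$ based on the Frobenius norm go back to \cite{Nagao}. They were adapted to large $p$ in \cite{LW} and, in the form of a U-statistic, in \cite{CZZ}. Without the ellipsoid constraint, \cite{CM} showed that this U-statistic attains the minimax rate when $p/n$ is bounded. Recently, \cite{HPT} showed that a closely related test has asymptotically optimal average power for a rotation invariant prior, when $p$ is proportional to $n$. The ellipsoid calls for a weighted U-statistic, which was introduced in \cite{BZ}. Toeplitz alternatives are treated in \cite{BZT}.

\medskip
A test $\Delta$ is a measurable function of the data with values in $[0,1]$. Its type I, maximal type II and total error probabilities are
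\[
\eta(\Delta)=\E_I\Delta,\qquad
\beta(\Delta,Q)=\sup_{\Sigma\in Q}\E_\Sigma(1-\Delta),\qquad
\gamma(\Delta,Q)=\eta(\Delta)+\beta(\Delta,Q).
\]
We write $\gamma=\inf_\Delta\gamma(\Delta,Q)$. The standard normal distribution function is $\Phi$, and $z_{1-w}=\Phi^{-1}(1-w)$. See \cite{IS} for the general theory. The difficulty of the problem is measured by
\[
u=n\sqrt p\,b,\qquad
b=b(\varphi)=C^{1/2}(\alpha,L)\,\varphi^{2+\frac1{2\alpha}},\qquad
C(\alpha,L)=\frac{(2\alpha+1)\,L^{-1/(2\alpha)}}{(4\alpha+1)^{1+1/(2\alpha)}} .
\]
Throughout the paper we assume that
\begin{equation}\tag{A}\label{A}
\alpha>\tfrac12\ \text{ and }\ L>0\ \text{ are fixed},\qquad
n,p\to\infty,\qquad \varphi\to0,\qquad p\,\varphi^{1/\alpha}\to\infty .
\end{equation}
We shall prove that, for every fixed $w\in(0,1)$,
\begin{equation}\label{main}
\inf_{\Delta:\,\eta(\Delta)\le w}\beta(\Delta,Q)=\Phi(z_{1-w}-u)+o(1),
\qquad
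\gamma=2\Phi(-u/2)+o(1).
\end{equation}
The upper bounds are Theorems 1 and 2 of \cite{BZ}. The lower bounds are Theorems 3 and 4 there, where they carry extra conditions. For $u\to0$, these are either $\alpha>3/2$, or $\alpha>5/8$ and $np\varphi^{6-2/\alpha}\to0$. For $u\asymp1$, they are $\alpha>1$ and $\sqrt p\,\varphi^{2-1/(2\alpha)}\to0$. We need none of them. We do not revisit the further results of \cite{BZ} on the inverse matrix and on adaptation.

\medskip
The statistic, the constants and the prior are those of \cite{BZ}. The analysis differs in two ways.

For the upper bounds, \cite{BZ} split sums over four and eight indices into many cases. We view the statistic as a test for the mean of a long vector, as in \cite{BS,CQ}. Both the variance bound and the limit law then follow from Lemma~\ref{lem}, which compares the covariance matrices of this vector under $\Sigma$ and under $I$.

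For the lower bounds, \cite{BZ} expand a log-determinant when $u\to0$, and expand the log-likelihood ratio to fifth order when $u\asymp1$. We only bound the second moment of the likelihood ratio, with the exact constant. This is done by the stepwise argument of the Azuma--Hoeffding inequality, each step being a $2\times2$ determinant. Together with the limit law already needed for the upper bounds, the second moment identifies the likelihood ratio. This last idea is due to Janson \cite{Janson}; for its Gaussian form see \cite[Proposition 1]{BM}. We prove the case that we use.

Apart from textbook facts, the only result taken as known is Hall's central limit theorem for degenerate U-statistics \cite{Hall}, which is also used in \cite{BZ}.

\medskip
Section~\ref{sec:test} describes the test and states the upper bounds. Section~\ref{sec:opt} states the lower bounds. The theorems are proved in Section~\ref{sec:proofs}, and the two propositions on the test statistic in the Appendix.

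\section{Test procedure and sharp asymptotics}\label{sec:test}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. Terms written $O(\cdot)$ or $o(\cdot)$ are uniform in the matrices involved.

\subsection{The test statistic and its limit law}

Following \cite{BZ}, let
\[
T=\Big\lfloor\big((4\alpha+1)L\big)^{\frac1{2\alpha}}\varphi^{-\frac1\alpha}\Big\rfloor,
\qquad
\lambda=\frac{2\alpha+1}{2\alpha}\big((4\alpha+1)L\big)^{-\frac1{2\alpha}}\varphi^{2+\frac1\alpha}.
\]
Put $\tau_{ii}=0$, $\tau_{ij}=\sqrt\lambda\,\big(1-(|i-j|/T)^{2\alpha}\big)_+^{1/2}$ for $i\ne j$, and $w^*_{ij}=\tau_{ij}^2/(2b)$. The test statistic and its normalized version are
\[
\widehat{\mathcal D}_n=\frac1{n(n-1)p}\sum_{k\ne l}\sum_{i<j}w^*_{ij}X_{k,i}X_{k,j}X_{l,i}X_{l,j},
\qquad Z=n\sqrt p\,\widehat{\mathcal D}_n .
\]
By \eqref{A}, $T\to\infty$ and $T=o(p)$. The definitions give
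\begin{equation}\label{par}
\lambda T\sim\frac{2\alpha+1}{2\alpha}\varphi^2,\qquad
LT^{-2\alpha}\sim\frac{\varphi^2}{4\alpha+1},\qquad
2b^2=\frac{4\alpha}{4\alpha+1}\lambda\varphi^2 .
\end{equation}
The functions $1-x^{2\alpha}$, $x^{2\alpha}(1-x^{2\alpha})$ and $(1-x^{2\alpha})^2$ have integrals over $[0,1]$ equal to $\frac{2\alpha}{2\alpha+1}$ times $1$, $\frac1{4\alpha+1}$ and $\frac{4\alpha}{4\alpha+1}$. Each of the first $T$ diagonals has $p(1+o(1))$ entries, so Riemann sums yield
\begin{equation}\label{sums}
\frac1p\sum_{i<j}\tau_{ij}^2\sim\varphi^2,\qquad
\frac1p\sum_{i<j}|i-j|^{2\alpha}\tau_{ij}^2\sim L,\qquad
\frac1p\sum_{i<j}\tau_{ij}^4\sim2b^2 .
\end{equation}
The condition $\alpha>1/2$ is used only through
\[
\delta:=2T\sqrt\lambda\asymp\varphi^{1-\frac1{2\alpha}}\to0 .
\]

To a correlation matrix $\Sigma$ we attach the two numbers
\[
r=\frac1{p\varphi^2}\sum_{i<j}\sigma_{ij}^2,\qquad
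m=\E_\Sigma Z=\frac n{\sqrt p}\sum_{i<j}w^*_{ij}\sigma_{ij}^2 .
\]
Note that $r\ge1$ on $Q$, and that $r=m=0$ for $\Sigma=I$.

\begin{proposition}\label{moments}
Uniformly over $\Sigma\in Q$,
\[
(1-o(1))\,ur\le m\le\frac{4\alpha+1}{4\alpha}\,ur
\qquad\text{and}\qquad
\frac{\Var_\Sigma Z}{m^2}=O\Big(\frac1{u^2r}+\frac1{u\sqrt r}\Big).
\]
\end{proposition}

\begin{proposition}\label{clt}
Along any sequence of correlation matrices for which $r$ and $m$ stay bounded,
\[
\sup_{x\in\mathbb R}\big|\PP_\Sigma(Z\le x)-\Phi(x-m)\big|\to0 .
\]
\end{proposition}

\subsection{Upper bounds for the errors}

For a real threshold $t$, let $\Delta^*(t)=\mathbf 1(\widehat{\mathcal D}_n>t)$. The first theorem gives consistency above the separation rate, and the second gives the errors at that rate.

\begin{theorem}\label{th1}
Assume \eqref{A}. If $n\sqrt p\,t\to\infty$, then $\eta(\Delta^*(t))\to0$. If $u\to\infty$ and $c\in(0,1)$ is fixed, then $\beta(\Delta^*(t),Q)\to0$ uniformly in $t\le cb$. When all these conditions hold, $\gamma(\Delta^*(t),Q)\to0$.
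\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{A}. Uniformly in $t$, we have $\eta(\Delta^*(t))=1-\Phi(n\sqrt p\,t)+o(1)$. If moreover $u\asymp1$, then, uniformly in $t$,
\[
\beta(\Delta^*(t),Q)\le\Phi\big(n\sqrt p\,(t-b)\big)+o(1).
\]
\end{theorem}

\section{Asymptotic optimality}\label{sec:opt}

A single statement covers the cases $u\to0$ and $u\asymp1$.

\begin{theorem}\label{th3}
Assume \eqref{A} and $u=O(1)$. For every fixed $w\in(0,1)$,
\[
\inf_{\Delta:\,\eta(\Delta)\le w}\beta(\Delta,Q)\ge\Phi(z_{1-w}-u)+o(1)
\qquad\text{and}\qquad
\gamma\ge2\Phi(-u/2)+o(1).
\]
In particular, $\gamma\to1$ if $u\to0$.
\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{A} alone, both equalities in \eqref{main} hold.
\end{corollary}

The sharp separation rate, defined by $u=1$, is therefore
\[
\widetilde\varphi=\big(C(\alpha,L)\,n^2p\big)^{-\alpha/(4\alpha+1)}
\]
for every $\alpha>1/2$. At this rate, the last condition in \eqref{A} reads $n=o(p^{2\alpha})$. There is no upper limit on $p$.

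The lower bound uses the random sign prior of \cite{BZ}. Let $\mathcal A$ be the set of symmetric $p\times p$ matrices $A$ with $|A_{ij}|\le\tau_{ij}$ for all $i,j$. A row of such a matrix has at most $2T$ non-zero entries, each of size at most $\sqrt\lambda$. Its absolute row sums, and hence its operator norm, are thus at most $\delta$. We may assume that $\delta\le1/2$, so that $I+A$ is a positive definite correlation matrix.

Let $\pi$ be the law on $\mathcal A$ under which the entries $A_{ij}=\pm\tau_{ij}$, $i<j$, have independent uniform signs. Put
\[
\PP_\pi=\int\PP_{I+A}\,\pi(dA),\qquad \Lambda=\frac{d\PP_\pi}{d\PP_I}.
\]

\begin{proposition}\label{second}
Under \eqref{A}, $\ \log\E_I\Lambda^2\le(1+o(1))\,u^2$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Both claims on the type I error follow from Proposition~\ref{clt} with $\Sigma=I$.

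For the type II error, take any sequence of matrices $\Sigma\in Q$ and thresholds $t$, and put $x=n\sqrt p\,t$. By Proposition~\ref{moments} and Chebyshev's inequality, for each fixed $c'<1$,
\begin{equation}\label{cheb}
\PP_\Sigma(Z\le c'm)\to0\qquad\text{whenever }u^2r\to\infty .
\end{equation}
If $u\to\infty$ and $t\le cb$, choose $c'\in(c,1)$. Eventually $x\le cu\le c'm$, and Theorem~\ref{th1} follows.

Now let $u\asymp1$. We must show that $\PP_\Sigma(Z\le x)\le\Phi(x-u)+o(1)$. Passing to a subsequence, we may assume that $r$ is bounded or tends to infinity. If $r$ is bounded, then $m$ is bounded and $m\ge u-o(1)$, so Proposition~\ref{clt} gives the claim. If $r\to\infty$, then $m\to\infty$. For $x\le m/2$ the probability is $o(1)$ by \eqref{cheb}, and for $x>m/2$ we have $\Phi(x-u)=1-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
For $A,B\in\mathcal A$, the matrix $S=(I+A)^{-1}+(I+B)^{-1}-I$ is positive definite and satisfies $(I+A)S(I+B)=I-AB$. A Gaussian integral gives the known identity (see \cite{BZ})
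\[
\E_I\Big[\frac{d\PP_{I+A}}{d\PP_I}\,\frac{d\PP_{I+B}}{d\PP_I}\Big]
=\big(\det(I+A)\,\det S\,\det(I+B)\big)^{-n/2}=\det(I-AB)^{-n/2}.
\]
Fix $B\in\mathcal A$ and call the right-hand side $F(A)$. It suffices to bound $\int F\,d\pi$ uniformly in $B$.

For $A\in\mathcal A$, consider the symmetric matrix
\[
M=B(I-AB)^{-1}=B+BAB+BABAB+\cdots .
\]
Multiplication on the left by $A$ or $B$ multiplies the largest absolute entry of a matrix by at most $\delta$. Hence, for all $i$ and $j$,
\begin{equation}\label{M}
|M_{ij}|\le\tau_{ij}+2\delta^2\sqrt\lambda\le2\sqrt\lambda .
\end{equation}

Suppose that $A_{ij}=0$ for some $i<j$. Let $J=e_ie_j^\top+e_je_i^\top$, where $(e_i)$ is the canonical basis, and let $x=\pm\tau_{ij}$. We have $I-(A+xJ)B=(I-xJM)(I-AB)$, and only rows $i$ and $j$ of $JM$ can be non-zero. Therefore
\[
\frac{F(A+xJ)}{F(A)}
=\big((1-xM_{ij})^2-x^2M_{ii}M_{jj}\big)^{-n/2}
=\exp\big(nxM_{ij}+O(n\lambda^2)\big),
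\]
where the last step uses \eqref{M}, $|x|\le\sqrt\lambda$ and $\lambda\to0$. Average over the sign of $x$ and use $\cosh y\le e^{y^2/2}$. Since $\tau_{ij}^2M_{ij}^2\le\tau_{ij}^4+5\delta^2\lambda^2$ by \eqref{M}, we get
\begin{equation}\label{step}
\frac{F(A+\tau_{ij}J)+F(A-\tau_{ij}J)}2
\le F(A)\exp\Big(\frac{n^2\tau_{ij}^4}2+K\Big(\delta^2+\frac1n\Big)n^2\lambda^2\Big),
\end{equation}
with an absolute constant $K$.

Start from $A=0$, where $F=1$, and insert the random entries of the prior one pair $i<j$ at a time. There are at most $pT$ pairs with $\tau_{ij}\neq0$, and every intermediate matrix lies in $\mathcal A$. Applying \eqref{step} at each insertion gives
\[
\log\int F\,d\pi\le\frac{n^2}2\sum_{i<j}\tau_{ij}^4+K\Big(\delta^2+\frac1n\Big)n^2pT\lambda^2 .
\]
The first term is $(1+o(1))u^2$ by \eqref{sums}. The second is $o(u^2)$, because $T\lambda^2\asymp b^2$ by \eqref{par}.
\end{proof}

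\begin{proof}[Proof of Theorem \ref{th3}]
Passing to a subsequence, assume that $u\to v\in[0,\infty)$. We first treat the test of $\PP_I$ against $\PP_\pi$.

The numbers $r$ and $m$ attached to $I+A$ are the same for all choices of signs, and \eqref{sums} gives $r\to1$ and $m\to v$. Proposition~\ref{clt} applies to every sequence of such choices, so its conclusion is uniform in the signs. Thus $Z$ converges in law to $\mathcal N(v,1)$ under $\PP_\pi$, and to $\mathcal N(0,1)$ under $\PP_I$.

Let $\ell(x)=e^{vx-v^2/2}$ be the likelihood ratio of these two limits, and let $N$ be standard normal, so that $\E\ell(N)^2=e^{v^2}$. For $R>0$, the function $f=\min(\ell,R)$ is bounded and continuous. By Proposition~\ref{second},
\begin{align}
\E_I\big(\Lambda-f(Z)\big)^2
&=\E_I\Lambda^2-2\,\E_\pi f(Z)+\E_If(Z)^2\notag\\
&\le\E\ell(N)^2-2\,\E\big[\ell(N)f(N)\big]+\E f(N)^2+o(1)\notag\\
&=\E\big(\ell(N)-R\big)_+^2+o(1).\label{L2}
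\end{align}
Fix a real $z$, put $\kappa=\ell(z)$ and take $R\ge\kappa$. Every test $\Delta$ satisfies
\[
\kappa\,\eta(\Delta)+\E_\pi(1-\Delta)\ge\E_I\min(\kappa,\Lambda)
\ge\E_I\min\big(\kappa,\ell(Z)\big)-\E_I|\Lambda-f(Z)| .
\]
Take the limit, and then let $R\to\infty$ using \eqref{L2}. This gives
\[
\liminf\ \inf_\Delta\big\{\kappa\,\eta(\Delta)+\E_\pi(1-\Delta)\big\}
\ge\E\min\big(\kappa,\ell(N)\big)=\kappa\big(1-\Phi(z)\big)+\Phi(z-v).
\]
The choices $z=z_{1-w}$ and $z=v/2$ (for which $\kappa=1$) give the two bounds of the theorem, with $\E_\pi(1-\Delta)$ in place of $\beta(\Delta,Q)$.

It remains to place the prior inside $Q$, since the relations \eqref{sums} are only asymptotic. Fix $\varepsilon\in(0,1)$ and run the argument above with $(1-\varepsilon)L$ and $(1+\varepsilon)\varphi$ in place of $L$ and $\varphi$. By \eqref{sums}, all matrices $I+A$ of the new prior eventually belong to $Q(\alpha,L,\varphi)$, so $\beta(\Delta,Q)\ge\E_\pi(1-\Delta)$. The change multiplies $u$ by $(1-\varepsilon)^{-1/(4\alpha)}(1+\varepsilon)^{2+1/(2\alpha)}$. Letting $\varepsilon\to0$ finishes the proof.
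\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $u\to v\in[0,\infty]$. If $v=\infty$, apply Theorem~\ref{th1} with $t=b/2$. Otherwise Theorem~\ref{th3} gives the lower bounds. For $v=0$ they are attained by the constant test $\Delta=w$. For $0<v<\infty$, apply Theorem~\ref{th2} with $t=b/2$ for the total error. For the type II error, apply it with $n\sqrt p\,t=z_{1-w}+\varepsilon$, which eventually gives $\eta\le w$, and let $\varepsilon\downarrow0$.
\end{proof}

\section{Appendix}

The vectors $Y_k=\big(\sqrt{w^*_{ij}}\,X_{k,i}X_{k,j}\big)_{i<j}$ are independent and identically distributed, and
\[
Z=\frac1{(n-1)\sqrt p}\sum_{k\ne l}\langle Y_k,Y_l\rangle .
\]
Let $\mu$ and $\Gamma$ be the mean and the covariance matrix of $Y_1$ under $\PP_\Sigma$. For $\Sigma=I$ the covariance matrix is $\Gamma_0=\operatorname{diag}(w^*_{ij})_{i<j}$. Put $s=\max_i\sum_jw^*_{ij}$.

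\begin{lemma}\label{lem}
For every correlation matrix $\Sigma$, $\ \|\Gamma-\Gamma_0\|_F\le2s\,\|\Sigma-I\|_F$.
\end{lemma}

\begin{proof}
The formula for Gaussian fourth moments gives
\[
\Gamma_{ij,i'j'}=\sqrt{w^*_{ij}w^*_{i'j'}}\,(\sigma_{ii'}\sigma_{jj'}+\sigma_{ij'}\sigma_{ji'}).
\]
Let $[a_{ij}]=\Sigma-I$. All entries of $\Sigma$ and $I$ lie in $[-1,1]$, where $|xy-x_0y_0|\le|x-x_0|+|y-y_0|$. Hence
\[
(\Gamma-\Gamma_0)_{ij,i'j'}^2\le4\,w^*_{ij}w^*_{i'j'}\big(a_{ii'}^2+a_{jj'}^2+a_{ij'}^2+a_{ji'}^2\big).
\]
Sum over $i<j$ and $i'<j'$. As the weights are symmetric and vanish on the diagonal, the four terms combine into one unrestricted sum:
\[
\|\Gamma-\Gamma_0\|_F^2\le4\sum_{i,i'}a_{ii'}^2\sum_jw^*_{ij}\sum_{j'}w^*_{i'j'}\le4s^2\|\Sigma-I\|_F^2 .\qedhere
\]
\end{proof}

By \eqref{par}, $s\varphi\le T\lambda\varphi/b=O(\delta)$. Since $\|\Sigma-I\|_F^2=2pr\varphi^2$, the lemma gives $\|\Gamma-\Gamma_0\|_F=O(\delta\sqrt{pr})$. Also $\|\Gamma_0\|\le\lambda/(2b)\to0$, and $\|\Gamma_0\|_F^2\sim p/2$ by \eqref{sums}. Therefore
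\begin{equation}\label{norms}
\frac{\|\Gamma\|}{\sqrt p}=o(1+\sqrt r),\qquad
\frac{\|\Gamma\|_F}{\sqrt p}=\frac1{\sqrt2}+o(1+\sqrt r).
\end{equation}
With $\xi_k=Y_k-\mu$, we have $Z=m+Z_1+Z_2$, where
\[
m=\frac{n\|\mu\|^2}{\sqrt p},\qquad
Z_1=\frac2{\sqrt p}\sum_k\langle\mu,\xi_k\rangle,\qquad
Z_2=\frac2{(n-1)\sqrt p}\sum_{k<l}\langle\xi_k,\xi_l\rangle .
\]
All summands of $Z_1$ and $Z_2$ are centered and uncorrelated, so
\begin{equation}\label{var}
\Var_\Sigma Z_1=\frac{4n}p\,\mu^\top\Gamma\mu\le4m\frac{\|\Gamma\|}{\sqrt p},\qquad
\Var_\Sigma Z_2=\frac{2n}{n-1}\,\frac{\|\Gamma\|_F^2}p .
\end{equation}

\begin{proof}[Proof of Proposition \ref{moments}]
For $i\neq j$ we have $\lambda\big(1-(|i-j|/T)^{2\alpha}\big)\le\tau_{ij}^2\le\lambda$. Hence, for $\Sigma\in Q$,
\[
n\sqrt p\,\frac\lambda{2b}\big(r\varphi^2-LT^{-2\alpha}\big)\le m\le n\sqrt p\,\frac\lambda{2b}\,r\varphi^2 .
\]
By \eqref{par}, the right-hand side equals $\frac{4\alpha+1}{4\alpha}ur$. The left-hand side equals $\frac{4\alpha+1}{4\alpha}u\big(r-\frac{1+o(1)}{4\alpha+1}\big)$, which is at least $(1-o(1))ur$ because $r\ge1$. Finally, \eqref{norms} and \eqref{var} give $\Var_\Sigma Z=O(r+m\sqrt r)$, and we divide by $m^2$.
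\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
By \eqref{norms} and \eqref{var}, $\Var_\Sigma Z_1\to0$, $\Var_\Sigma Z_2\to1$ and $\|\Gamma\|/\|\Gamma\|_F\to0$. It suffices to show that $Z_2$ converges in law to $\mathcal N(0,1)$. Uniformity in $x$ then follows from the continuity of $\Phi$.

We use \cite[Theorem 1]{Hall}, which states the following. \emph{Let $\xi_1,\dots,\xi_n$ be independent and identically distributed. Let $H=H_n$ be a symmetric square integrable kernel with $\E[H(\xi_1,\xi_2)\mid\xi_1]=0$, and put $G(x,y)=\E[H(\xi_1,x)H(\xi_1,y)]$. If
\begin{equation}\label{hall}
\frac{\E G(\xi_1,\xi_2)^2+n^{-1}\E H(\xi_1,\xi_2)^4}{\big(\E H(\xi_1,\xi_2)^2\big)^2}\to0,
\end{equation}
then $\sum_{k<l}H(\xi_k,\xi_l)$, divided by its standard deviation, converges in law to $\mathcal N(0,1)$.} The law of $\xi_k$ may depend on $n$, since one can write $\xi_k$ as a function of a uniform variable and absorb this function into the kernel.

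Here $H(x,y)=\langle x,y\rangle$ and $G(x,y)=x^\top\Gamma y$. Thus
\[
\E H^2=\|\Gamma\|_F^2,\qquad \E G^2=\tr\Gamma^4\le\|\Gamma\|^2\|\Gamma\|_F^2 .
\]
For a fixed vector $y$, the variable $\langle y,\xi_1\rangle$ is a centered Gaussian quadratic form. It has the law of $\sum_hc_h(N_h^2-1)$ for some reals $c_h$ and independent standard normal $N_h$. Its variance is $2\sum c_h^2$ and its fourth moment is $12(\sum c_h^2)^2+48\sum c_h^4$, so
\[
\E\langle y,\xi_1\rangle^4\le15\,(y^\top\Gamma y)^2 .
\]
Let $(y_h)$ be an orthonormal basis of eigenvectors of $\Gamma$, with eigenvalues $\nu_h\ge0$. Apply the last inequality conditionally on $\xi_2$, use Minkowski's inequality, and apply it again to each $y_h$:
\[
\E H^4\le15\,\E\Big(\sum_h\nu_h\langle y_h,\xi_2\rangle^2\Big)^2
\le15\Big(\sum_h\nu_h\big(\E\langle y_h,\xi_2\rangle^4\big)^{1/2}\Big)^2
\le225\,\|\Gamma\|_F^4 .
\]
The ratio in \eqref{hall} is therefore at most $\|\Gamma\|^2/\|\Gamma\|_F^2+225/n$, which tends to $0$.
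\end{proof}

\end{document}
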